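\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateEight}{Theorem~\ref{thm:eight}}
\newtheorem*{restateSix}{Theorem~\ref{thm:six}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Anagram-free colourings of graph subdivisions:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A vertex colouring of a graph is \emph{anagram-free} if no path splits into two
halves that carry the same multiset of colours. Wilson and Wood proved that every
graph has a subdivision with an anagram-free $8$-colouring. We give a short proof,
which comes down to the fact that the two endpoints and the middle edge of a path
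cannot occupy four disjoint places. For a graph with $m$ edges, it also lowers the
bound on the number of division vertices per edge from $45(28/3)^{2m-1}$ to
$2^{m+3}$. With an additional parity argument, we show that $6$ colours suffice.

\section{Introduction}

A non-empty word $LR$ is an \emph{anagram} if every symbol occurs equally often in
$L$ and in $R$. A word is \emph{anagram-free} if no string of consecutive symbols
in it is an anagram. A path in a vertex-coloured graph is called an anagram if its
sequence of colours is one, and the colouring is \emph{anagram-free} if there is
no such path. We write $\phi(G)$ for the least number of colours in such a
colouring of a finite simple graph $G$. This parameter was suggested by
\citet*{AGHR} as a variant of square-free colouring, and was first studied by
\citet*{KLS} and by \citet{WW1}.

For paths, the problem belongs to the combinatorics of words, where the following
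theorem is classical. It is the only result that we use without proof.

\begin{theorem}[\citet{Keranen}]\label{thm:keranen}
There are anagram-free words of every length on four symbols.
\end{theorem}

To form a \emph{subdivision} $S$ of $G$, replace the edges of $G$ by internally
disjoint paths. The new vertices are \emph{division vertices}, and the others are
\emph{original}. If no edge receives more than $k$ division vertices, then $S$ is
a \emph{$(\leq k)$-subdivision}. \citet{PZ} showed that every graph has a
subdivision with a square-free $3$-colouring. Anagrams are harder to avoid, since
$\phi$ is unbounded even on binary trees \cite{KLS}. Nevertheless, Wilson and Wood
deduced the following from Theorem~\ref{thm:keranen}.

\begin{theorem}[\citet{WW2}]\label{thm:WW}
Every graph with $m$ edges has a $\left(\leq 45(28/3)^{2m-1}\right)$-subdivision
$S$ with $\phi(S) \leq 8$.
\end{theorem}

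\subsection{Subdivisions of General Graphs}

Our aim is a simple proof of Theorem~\ref{thm:WW}. We obtain it in the following
form, which is stronger because $2^{m+3} = 16 \cdot 2^{m-1} < 45(28/3)^{2m-1}$ for
$m \geq 1$. (Both statements are trivial for $m = 0$.)

\begin{theorem}\label{thm:eight}
Every graph with $m$ edges has a $(\leq 2^{m+3})$-subdivision $S$ with
$\phi(S) \leq 8$.
\end{theorem}

The whole proof consists of the two observations in Section~\ref{sec:basic} and
the pigeonhole argument in Section~\ref{sec:eight}. Section~\ref{sec:six} is a
supplement, in which the same method saves two colours.

\begin{theorem}\label{thm:six}
Every graph with $m$ edges has a $(\leq 10 \cdot 4^{m})$-subdivision $S$ with
$\phi(S) \leq 6$.
\end{theorem}

We are not aware of an earlier bound below $8$, or of a proof of
Theorem~\ref{thm:WW} other than the original one.

\subsection{Earlier Arguments}

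\citet{WW2} divide each subdivided edge into three parts, whose lengths grow
geometrically from one edge to the next. Each kind of part has a private colour,
obtained by splitting one symbol of Ker\"anen's word. The largest part of each
kind met by an anagram must then contain an endpoint or the middle edge of that
anagram. We keep these ideas, and Lemmas~\ref{lem:pad} and~\ref{lem:cut} are
adapted from their proof.

With three kinds of part there is no contradiction yet. To exclude the remaining
case, Wilson and Wood pass to a bipartite subdivision, spend two colours on its
vertex classes, order its edges lexicographically, and examine the ends of the
anagram. They also need upper and lower estimates for the density of a symbol in
an anagram-free word.

We make two changes. First, we use four parts, so that no case remains. The
bipartition, the special order and the analysis of the ends all disappear. The
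original vertices can now share one colour, which pays for the fourth part. Second,
we prescribe how often the private colour occurs in a part, rather than the length
of the part, which removes the density estimates. Playing four colours against
three points is an idea that appears in the work of \citet*{AGLM}, who used it,
within a Baire category argument, to avoid anagrams in a measurable $4$-colouring
of the real line.

\section{Basic Observations}\label{sec:basic}

The first observation is that three extra symbols can make any word anagram-free.

\begin{lemma}\label{lem:pad}
Let $U$ be a word of length $n$ that does not use the symbols $1,2,3$. Then copies
of $1,2,3$ can be inserted into $U$ to give an anagram-free word $\widehat{U}$ of
length at most $4n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:keranen}, there is an anagram-free word of length $4n$ on
$\{0,1,2,3\}$. We may assume that $0$ is a most frequent symbol, so some prefix $W$
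has exactly $n$ zeros. Obtain $\widehat{U}$ from $W$ by replacing these zeros, in
order, by the symbols of $U$. Changing every symbol other than $1,2,3$ back to $0$
would turn an anagram in $\widehat{U}$ into an anagram in $W$.
\end{proof}

Let $P$ be an anagram in a vertex-coloured subdivision $S$. The \emph{midedge} of
$P$ is the edge joining its two halves. A \emph{block} is a path in $S$ that
consists of division vertices. Say that $P$ \emph{cuts} a block if the block
contains an endpoint of $P$ or the midedge of $P$.

\begin{lemma}\label{lem:cut}
Let $X$ be a block that meets an anagram $P$. If some colour occurs more often in
$X$ than in $P - V(X)$, then $P$ cuts $X$.
\end{lemma}

\begin{proof}
Suppose that $X$ contains no endpoint of $P$. Then each vertex common to $X$ and
$P$ has degree $2$ in both $P$ and $S$. As $X$ is connected, it is a subpath of
$P$. It does not lie within one half of $P$, since the given colour would then be
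less frequent in the other half. So $X$ contains the midedge.
\end{proof}

\section{Subdivisions of general graphs}

Throughout this section, $G$ is a graph with edges $e_1, \dots, e_m$, listed in
any order. We write $x^t$ for the word consisting of $t$ copies of the symbol $x$.
To \emph{write} a word on an edge, give the edge one division vertex for each
position in the word, and colour these vertices by the word, starting from either
end.

\subsection{Eight colours}\label{sec:eight}

\begin{restateEight}
Every graph with $m$ edges has a $(\leq 2^{m+3})$-subdivision $S$ with
$\phi(S) \leq 8$.
\end{restateEight}

\begin{proof}
Give every original vertex the colour $*$. On $e_i$ write the word
$\widehat{U}_i$ from Lemma~\ref{lem:pad}, where
\[
  U_i := a^t\, b^t\, c^t\, d^t \qquad\text{and}\qquad t := 2^{i-1}.
\]
This uses the eight colours $1,2,3,a,b,c,d,*$ and at most
$16 \cdot 2^{m-1} = 2^{m+3}$ division vertices per edge. Partition the division
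vertices of $e_i$ into four blocks $A_i, B_i, C_i, D_i$, containing its vertices
coloured $a,b,c,d$ respectively.

Suppose that a path $P$ is an anagram. Each $\widehat{U}_i$ is anagram-free, so
$P$ contains an original vertex. The colour $*$ then occurs in both halves, so $P$
traverses a whole subdivided edge and meets blocks of all four kinds.

Let $i$ be the largest index such that $P$ meets $A_i$. The colour $a$ occurs
$2^{i-1}$ times in $A_i$, and at most $\sum_{j=1}^{i-1} 2^{j-1} < 2^{i-1}$ times
in $P - V(A_i)$. By Lemma~\ref{lem:cut}, $P$ cuts $A_i$. In the same way, $P$ cuts
a block of each of the other three kinds. These four blocks are disjoint, but $P$
has only two endpoints and one midedge. This is a contradiction.
\end{proof}

\subsection{Six colours}\label{sec:six}

We now dispense with the colours $d$ and $*$. The blocks are arranged so that an
anagram cutting the three remaining kinds would have an odd number of vertices
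coloured $c$.

\begin{restateSix}
Every graph with $m$ edges has a $(\leq 10 \cdot 4^{m})$-subdivision $S$ with
$\phi(S) \leq 6$.
\end{restateSix}

\begin{proof}
Give every original vertex the colour $c$. On $e_i$ write $\widehat{U}_i$, where
now
\[
  U_i := a^t\, b^t\, c^s\, b^{2t}\, a^{2t}, \qquad
  t := 4^{i-1}, \qquad s := 2^{m+i} - 1.
\]
This uses the six colours $1,2,3,a,b,c$ and at most
$4(6 \cdot 4^{m-1} + 4^m) = 10 \cdot 4^m$ division vertices per edge. Following
the five runs of $U_i$, partition the division vertices of $e_i$ into consecutive
blocks
\[
  A_{2i-1},\quad B_{2i-1},\quad C_i,\quad B_{2i},\quad A_{2i}.
\]
Thus $a$ occurs $2^{j-1}$ times in $A_j$, and $b$ occurs $2^{j-1}$ times in $B_j$.
Along $e_i$, call the direction towards $C_i$ \emph{inwards}, and the direction
away from $C_i$ \emph{outwards}.

Suppose that a path $P$ is an anagram. As before, $P$ contains an original vertex.
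Hence it contains a second vertex coloured $c$, and so it meets blocks of all three
kinds and contains the colours $a,b,c$. These colours therefore occur in both
halves. Let $A_\ell$, $B_j$ and $C_i$ be the blocks of largest index, one of each
kind, that $P$ meets. By Lemma~\ref{lem:cut}, $P$ cuts $A_\ell$ and $B_j$, exactly
as before. It also cuts $C_i$, because $P$ has at most $m+1$ original vertices, so
the number of vertices coloured $c$ in $P - V(C_i)$ is at most
\[
  m + 1 + \sum_{k=1}^{i-1} 2^{m+k} = 2^{m+i} - (2^{m+1} - m - 1) < 2^{m+i} - 1.
\]

Let $e_k$ be the edge containing $B_j$. To get from an original vertex to $C_i$,
the path $P$ crosses $B_{2i-1}$ or $B_{2i}$, so $k \geq i$. Consider a half of $P$
with an end in $B_j$, and follow it from that end. If it ran inwards, then it would
cross all of $C_k$ before reaching the colour $a$. Then $k = i$ by the choice of
$i$, and $C_i$ would not be cut. So every such half runs outwards. In particular,
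the midedge is not in $B_j$, since the two halves leave the midedge in opposite
directions. Hence $B_j$ contains an endpoint of $P$. The half starting there
crosses all of $A_j$, and its first vertex coloured $c$ is original.

Thus $P$ meets $A_j$ without cutting it. It follows that $\ell > j$, so $P$ misses
$B_\ell$. Therefore every half with an end in $A_\ell$ also runs outwards. As
above, $A_\ell$ contains an endpoint of $P$, necessarily the other one, and the
first vertex coloured $c$ from that endpoint is original.

So the first and last vertices coloured $c$ on $P$ are both original. The subpath
between them consists of $r \geq 0$ whole subdivided edges. It has $r+1$ original
vertices, and each of the $r$ edges has an odd number of division vertices
coloured $c$. Hence $c$ occurs an odd number of times on $P$, which is impossible
in an anagram.
\end{proof}

\end{document}
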